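\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\SA}{\mathcal{A}}

\begin{document}
\title[Span colouring and Steenrod's problem]{Span colouring and Steenrod's problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley and Takeda related colourings of a graph to Steenrod's problem for a family of Stanley-Reisner rings generated in degrees $4$ and $6$. We give a short, self-contained proof of their main theorem. A span colouring is read off from a Steenrod action by comparing coefficients in two equations. The argument works for every finite simplicial complex, and not only for graphs.
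\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graded ring is \emph{realizable} if it is the integral cohomology ring of a space, and Steenrod's problem \cite{S} is to recognize the rings with this property. For polynomial rings the answer is due to Andersen and Grodal \cite{AG}. Stanley-Reisner rings generated in degree $2$ were realized by Davis and Januszkiewicz \cite{DJ}, and polyhedral products \cite{BBCG} allow generators of degree $4$ as well. Takeda \cite{Ta} obtained necessary conditions and sufficient conditions in higher degrees.

Stanley and Takeda \cite{ST} discovered that when the generators have degrees $4$ and $6$ the problem is tied to graph colouring. Hu and Stanley \cite{HS} have since carried their method over to odd primes. The purpose of this paper is to give a simpler proof of the main theorem of \cite{ST}. We begin with the colourings that appear in it.

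\subsection{Span colourings}

All graphs and simplicial complexes are finite. We write $N(v)$ for the set of neighbours of a vertex $v$, and $N[v]=N(v)\cup\{v\}$.

\begin{definition}
An \emph{$n$-span colouring} of a graph $G$ assigns to each vertex $v$ a vector $p_v$ in a fixed $n$-dimensional vector space over $\zZ/2$, so that
\[
p_u\notin\langle p_v\mid v\in N(u)\rangle\qquad\text{for every vertex }u.
\]
The least $n$ for which there is one is denoted $s_2\chi(G)$.
\end{definition}

This is the version called weak in \cite{ST}; the other versions there define the same number (see Section \ref{sec:prelim}). In combinatorics these assignments are known as independent representations, and $s_2\chi(G)$ is the minrank over $\zZ/2$, in the sense of Haemers \cite{H}, of the complement of $G$; see \cite{AM}.

\subsection{The algebras $A(n,L)$}

For $n\geq 0$ and a simplicial complex $L$ with vertex set $V$, put
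\[
A(n,L)=\zZ[x_1,\dots,x_n][\,y_v\mid v\in V\,]\Big/\Bigl(\,\prod_{v\in\tau}y_v\Bigm|\tau\subset V,\ \tau\notin L\Bigr),
\]
where $|x_i|=4$ and $|y_v|=6$. The one skeleton $L^1$ is a graph, and graphs are viewed as complexes of dimension at most one. Let $\SA_2$ be the mod-$2$ Steenrod algebra.

\begin{theorem}[Theorem \ref{thm:iff}]\label{intro:iff}
Let $L$ be any simplicial complex. Then $A(n,L)\otimes\zZ/2$ admits an $\SA_2$ action exactly when $s_2\chi(L^1)\leq n$.
\end{theorem}

For graphs this is \cite[Theorem 7.8]{ST}. For general $L$, only the construction of an action from a colouring is given there.

The new part of our proof is the passage from an action to a colouring. In \cite{ST} this is done by making $\Sq^4y_v$ divisible by $y_v$, which need not hold at the outset. That takes invariant ideals attached to intersections of maximal simplices, an induction which deletes vertices of degree at most one while keeping an action, a second induction which puts them back, and a theorem of Sugawara and Toda \cite{SuT} for the cases $n=0,1$. The odd primary arguments in \cite{HS} follow the same plan.

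We do not try to obtain divisibility, and none of those steps is needed. The relation $\Sq^2\Sq^4y_v=y_v^2$, which is also the key relation in \cite{ST}, gives a symmetric matrix over $\zZ/2$ for each vertex $v$. The diagonal of such a matrix is a sum of columns, and this sum tells us the colour of $v$.

\begin{theorem}[Theorem \ref{thm:space}]\label{intro:space}
A proper colouring of $L^1$ with $n$ colours gives a space whose cohomology ring is $A(n,L)$.
\end{theorem}

This is \cite[Theorem 8.4]{ST}, where it is deduced from \cite[Theorem 1.3]{Ta}. Following \cite{ST}, let $\chi_{Top}(G)$ be the smallest $n$ for which $A(n,G)$ is realizable. The two theorems give the bounds of \cite[Theorem 8.6]{ST}.

\begin{theorem}[Theorem \ref{thm:bounds}]
Every graph $G$ satisfies
\[
s_2\chi(G)\leq\chi_{Top}(G)\leq\chi(G).
\]
\end{theorem}

The two constructions we use are streamlined forms of earlier ones. The formulas for the action, and the comparison with $BSU(3)$ and $BSU(2)$, come from \cite[Theorem 7.7]{ST}; an embedding replaces the limits of unstable algebras used there. The space is Takeda's, with his Mayer-Vietoris argument, but we write it as a union of subcomplexes of a product, as in \cite{BBCG}, instead of as a homotopy colimit. No result of \cite{ST} or \cite{Ta} is assumed.

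\subsection{Outline of sections}

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:colouring} we obtain a span colouring from an action, and in Section \ref{sec:action} an action from a span colouring. Section \ref{sec:space} builds the space and proves the bounds on $\chi_{Top}$. Section \ref{sec:problems} contains two questions.

\section{Preliminaries}\label{sec:prelim}

Every simplicial complex contains the empty simplex, and each of its vertices is a simplex. Neighbours in $L$ are always taken in $L^1$. We put
\[
R=\zZ/2[x_1,\dots,x_n],\qquad W=\langle x_1,\dots,x_n\rangle\subset R,\qquad A=A(n,L)\otimes\zZ/2,
\]
and span colourings will take their values in $W$.

By linear algebra, $(p_v)$ is a span colouring if and only if there are linear forms $\ell_u\colon W\to\zZ/2$ such that
\begin{equation}\label{eq:dual}
\ell_u(p_v)=\delta_{uv}\qquad\text{whenever }v\in N[u].
\end{equation}
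The pairs $(\langle p_u\rangle,\ker\ell_u)$ are what \cite{ST} calls a span colouring, and the lines $\langle p_u\rangle$ are an intermediate span colouring. So all three versions exist for the same $n$.

\subsection{Restriction to simplices}

The \emph{support} of a monomial is the set of $v$ such that $y_v$ divides it. The monomials whose support is a simplex of $L$ form a basis of $A(n,L)$. In particular $A$ is a free $R$-module on those which involve only the $y_v$.

For $\sigma\in L$ let $A(n,\sigma)=\zZ[x_1,\dots,x_n][\,y_v\mid v\in\sigma\,]$. Setting the other $y_v$ to zero gives projections $A(n,L)\to A(n,\tau)\to A(n,\sigma)$ for $\sigma\subset\tau\in L$. A family of elements $a_\sigma\in A(n,\sigma)$, indexed by $\sigma\in L$, is \emph{compatible} if $a_\tau$ projects to $a_\sigma$ whenever $\sigma\subset\tau$. The following is standard.

\begin{lemma}\label{lem:families}
The projections identify $A(n,L)$ with the ring of compatible families. The same holds mod $2$.
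\end{lemma}

\begin{proof}
A monomial with support $\sigma$ can occur in $a_\tau$ only if $\sigma\subset\tau$. Compatibility says that its coefficient is the same in all these $a_\tau$. So a compatible family amounts to a linear combination of monomials whose supports lie in $L$.
\end{proof}

\subsection{Steenrod squares}

An \emph{$\SA_2$ action} always means the structure of an unstable algebra. Thus the Adem relations and the Cartan formula hold, $\Sq^{|a|}a=a^2$, and $\Sq^ka=0$ for $k>|a|$.

We recall the cohomology of two classifying spaces (see \cite{MT}). We have $H^*(BSU(3);\zZ)=\zZ[c_2,c_3]$ and $H^*(BSU(2);\zZ)=\zZ[c_2]$, and restriction along $SU(2)\subset SU(3)$ sends $c_2$ to $c_2$ and $c_3$ to $0$. Mod $2$, the Wu formula gives the total square on $BSU(3)$ as
\begin{equation}\label{eq:wu}
\Sq(c_2)=c_2+c_3+c_2^2,\qquad \Sq(c_3)=c_3(1+c_2+c_3).
\end{equation}
On $BSU(2)$ it is therefore $\Sq(c_2)=c_2+c_2^2$.

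\subsection{Symmetric matrices mod $2$}

The next fact is familiar from the game Lights Out \cite{Su}. Its short proof is also well known; see for example \cite{F}.

\begin{lemma}\label{lem:diagonal}
The diagonal $d$ of a symmetric matrix $M$ over $\zZ/2$ lies in the column space of $M$.
\end{lemma}

\begin{proof}
For any vector $b$ the off-diagonal terms of $b^TMb$ cancel in pairs, so $b^TMb=b^Td$. Hence $b^TM=0$ implies $b^Td=0$. That is, every linear form which vanishes on the columns vanishes on $d$.
\end{proof}

\section{From Steenrod actions to span colourings}\label{sec:colouring}

Throughout this section $A$ has an $\SA_2$ action. The odd squares vanish because $A$ is evenly graded. For degree reasons $\Sq^2y_v\in R$, and we can write
\[
\Sq^2x=\sum_{u\in V}\ell_u(x)\,y_u\quad(x\in W),\qquad\qquad \Sq^4y_v=\sum_{w\in V}f_{vw}\,y_w,
\]
with linear forms $\ell_u\colon W\to\zZ/2$ and vectors $f_{vw}\in W$.

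\begin{lemma}\label{lem:coefficients}
For all vertices $u,v,w$:
\begin{enumerate}
\item $\ell_u(f_{vu})=\delta_{uv}$;
\item $\ell_u(f_{vw})=\ell_w(f_{vu})$ if $u$ and $w$ are adjacent;
\item $f_{vu}=0$ unless $N[u]\subseteq N[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Adem relation $\Sq^2\Sq^4=\Sq^6+\Sq^5\Sq^1$ and the Cartan formula give
\[
y_v^2=\Sq^2\Sq^4y_v=\sum_{u,w}\ell_u(f_{vw})\,y_uy_w+\sum_wf_{vw}\Sq^2y_w.
\]
The last sum lies in $R$. Comparing coefficients of $y_u^2$ gives (1), and comparing coefficients of $y_uy_w$ for an edge $\{u,w\}$ gives (2).

For (3), suppose there is a vertex $z\in N[u]\setminus N[v]$, possibly $u$ itself. Then $v\notin\{u,z\}$, $y_uy_z\neq0$ and $y_vy_z=0$. Hence
\[
0=\Sq^4(y_vy_z)=\sum_wf_{vw}\,y_wy_z+(\Sq^2y_v)(\Sq^2y_z)+y_v\Sq^4y_z.
\]
On the right the second term lies in $R$ and the third is a multiple of $y_v$. So the coefficient of $y_uy_z$ is $f_{vu}$, and it must vanish.
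\end{proof}

\begin{theorem}\label{thm:colouring}
For any simplicial complex $L$, an $\SA_2$ action on $A(n,L)\otimes\zZ/2$ gives an $n$-span colouring of $L^1$.
\end{theorem}

\begin{proof}
We first choose the colour of a vertex $v$. Let
\[
D_v=\{u\in N[v]\mid N[u]\text{ is not a proper subset of }N[v]\},
\]
and consider the matrix $M=\bigl(\ell_u(f_{vw})\bigr)_{u,w\in D_v}$. It is symmetric. For adjacent $u$ and $w$ this is Lemma \ref{lem:coefficients}(2). If $u,w\in D_v$ are distinct and not adjacent, then $w\in N[v]\setminus N[u]$, so $N[u]\neq N[v]$. As $u\in D_v$, it follows that $N[u]\not\subseteq N[v]$, and $f_{vu}=0$ by (3). Likewise $f_{vw}=0$, so both entries vanish.

By (1) the diagonal of $M$ is $(\delta_{uv})_{u\in D_v}$, and by Lemma \ref{lem:diagonal} it is a sum of columns. Let $p_v$ be the sum of the corresponding vectors $f_{vw}$. Then
\begin{equation}\label{eq:almost}
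\ell_u(p_v)=\delta_{uv}\qquad\text{for all }u\in D_v.
\end{equation}

Suppose that $(p_v)$ is not a span colouring. Then there are a set $S$ with $\sum_{v\in S}p_v=0$ and a vertex $u$ with $u\in S\subseteq N[u]$. Keeping $S$ fixed, choose such a $u$ with $N[u]$ as large as possible. Let $v\in S$. Then $u\in N[v]$, and $N[u]$ is not a proper subset of $N[v]$, since otherwise $v$ would be a better choice than $u$. So $u\in D_v$ for every $v\in S$, and \eqref{eq:almost} gives
\[
0=\ell_u\Bigl(\sum_{v\in S}p_v\Bigr)=\sum_{v\in S}\delta_{uv}=1,
\]
a contradiction.
\end{proof}

\begin{remark}
If no closed neighbourhood is contained in another, then (3) says that $\Sq^4y_v=f_{vv}y_v$, and $p_v=f_{vv}$ is the colouring used in \cite[Lemma 6.9]{ST}. In general $\Sq^4y_v$ need not be divisible by $y_v$, even when $L$ is a single edge \cite[Example 6.8]{ST}. The choice of $p_v$ and the choice of $u$ above are what make divisibility unnecessary.
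\end{remark}

\section{From span colourings to Steenrod actions}\label{sec:action}

To check that our formulas define an action, we embed $A$ in a product of cohomology rings.

\begin{theorem}\label{thm:action}
For any simplicial complex $L$, an $n$-span colouring of $L^1$ gives an $\SA_2$ action on $A(n,L)\otimes\zZ/2$.
\end{theorem}

\begin{proof}
Take $p_v$ and $\ell_u$ as in \eqref{eq:dual}. Define a ring endomorphism $\Sq$ of $R[\,y_v\mid v\in V\,]$ by
\[
\Sq(x)=x+\sum_{u}\ell_u(x)\,y_u+x^2\quad(x\in W),\qquad \Sq(y_v)=y_v(1+p_v+y_v).
\]
This makes sense because the first formula is additive in $x$. Since $y_v$ divides $\Sq(y_v)$, every ideal generated by monomials in the $y_v$ is preserved. So $\Sq$ passes to $A$ and to each $A_\sigma=A(n,\sigma)\otimes\zZ/2$, and it commutes with the projections. Let $\Sq^k$ be the component that raises degree by $k$.

Fix $\sigma\in L$. By \eqref{eq:dual} we have $\ell_u(p_v)=\delta_{uv}$ for all $u,v\in\sigma$. Hence the $p_v$ with $v\in\sigma$, together with a basis $\{z_j\}$ of $\bigcap_{u\in\sigma}\ker\ell_u$, form a basis of $W$. Thus $A_\sigma$ is the polynomial ring on the $z_j$ and on the $p_v$ and $y_v$ with $v\in\sigma$, and in it
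\[
\Sq(p_v)=p_v+y_v+p_v^2,\qquad\Sq(y_v)=y_v(1+p_v+y_v),\qquad\Sq(z_j)=z_j+z_j^2.
\]
By \eqref{eq:wu}, there is an isomorphism of graded rings
\[
A_\sigma\cong H^*\bigl(BSU(3)^{|\sigma|}\times BSU(2)^{n-|\sigma|};\zZ/2\bigr)
\]
which carries $\Sq$ to the total square. So the $\Sq^k$ give an $\SA_2$ action on each $A_\sigma$. The map $A\to\prod_\sigma A_\sigma$ is injective by Lemma \ref{lem:families} and commutes with the $\Sq^k$. Therefore the Adem relations, the Cartan formula and the unstable conditions hold in $A$ too.
\end{proof}

Theorems \ref{thm:colouring} and \ref{thm:action} are the two directions of the following.

\begin{theorem}\label{thm:iff}
Let $L$ be any simplicial complex. Then $A(n,L)\otimes\zZ/2$ admits an $\SA_2$ action exactly when $s_2\chi(L^1)\leq n$.
\end{theorem}

When $L$ is a simplex with $m$ vertices the condition reads $m\leq n$. So the case of the Sugawara-Toda theorem that is an input to \cite{ST} is a consequence here.

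\section{Realization and the topological chromatic number}\label{sec:space}

\subsection{Spaces from ordinary colourings}

In this subsection cohomology is integral and products carry the CW topology.

\begin{theorem}\label{thm:space}
If $L$ is a simplicial complex with $\chi(L^1)\leq n$, then $A(n,L)$ is realizable.
\end{theorem}

\begin{proof}
Colour $L^1$ properly with the colours $1,\dots,n$. Use a mapping cylinder to replace $BSU(2)\to BSU(3)$ by an inclusion $P\subset Q$ of CW complexes. For each colour $i$, let $Z_i$ be obtained from $P$ by attaching along $P$ one copy $Q_v$ of $Q$ for every vertex $v$ of colour $i$.

A simplex $\sigma\in L$ has at most one vertex of each colour. Let $X_\sigma\subset Z_1\times\dots\times Z_n$ be the product whose $i$-th factor is $Q_v$ if $\sigma$ has a vertex $v$ of colour $i$, and is $P$ otherwise. Write $x_i$ for $c_2$ of the $i$-th factor and $y_v$ for $c_3$ of $Q_v$. By the K\"unneth theorem $H^*(X_\sigma)=A(n,\sigma)$, and the inclusions $X_\sigma\subset X_\tau$ for $\sigma\subset\tau$ induce the projections. For a subcomplex $K\subset L$ put
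\[
X_K=\bigcup_{\sigma\in K}X_\sigma.
\]
Since $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$, the assignment $K\mapsto X_K$ preserves unions and intersections.

We claim that restriction to the $X_\sigma$ maps $H^*(X_K)$ isomorphically onto the ring of compatible families on $K$, which is $A(n,K)$ by Lemma \ref{lem:families}. We use induction on the number of simplices. The claim is clear if $K$ consists of the faces of one simplex. Otherwise $K=K'\cup K''$ for two proper subcomplexes. By induction the restriction $H^*(X_{K'})\to H^*(X_{K'\cap K''})$ is the projection $A(n,K')\to A(n,K'\cap K'')$, so it is onto. The Mayer-Vietoris sequence then identifies $H^*(X_K)$ with the pairs of compatible families on $K'$ and $K''$ that agree on $K'\cap K''$. These are exactly the compatible families on $K$, which proves the claim.

Taking $K=L$ gives $H^*(X_L)\cong A(n,L)$.
\end{proof}

\subsection{The two bounds}

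\begin{corollary}\label{cor:necessary}
If $L$ is a simplicial complex and $A(n,L)$ is realizable, then $s_2\chi(L^1)\leq n$.
\end{corollary}

\begin{proof}
Let $H^*(X;\zZ)\cong A(n,L)$. This ring has no torsion, so the long exact coefficient sequence shows that $H^*(X;\zZ/2)\cong A(n,L)\otimes\zZ/2$. The Steenrod squares of $X$ give an $\SA_2$ action, and Theorem \ref{thm:colouring} applies.
\end{proof}

\begin{theorem}\label{thm:bounds}
Every graph $G$ satisfies $s_2\chi(G)\leq\chi_{Top}(G)\leq\chi(G)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:space} with $n=\chi(G)$ shows that $\chi_{Top}(G)$ is defined and gives the upper bound. Corollary \ref{cor:necessary} with $n=\chi_{Top}(G)$ gives the lower bound.
\end{proof}

\section{Some questions}\label{sec:problems}

The exact value of $\chi_{Top}(G)$ is asked for in \cite[Section 9]{ST}, and the arguments above do not determine it. Theorem \ref{thm:iff} does show that the existence of an $\SA_2$ action is unaffected by simplices of dimension two or more. This suggests a related problem.

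\begin{question}
Does the realizability of $A(n,L)$ depend only on $n$ and $L^1$?
\end{question}

By Theorem \ref{thm:space} and Corollary \ref{cor:necessary}, the answer is yes whenever $s_2\chi(L^1)=\chi(L^1)$.

Hu and Stanley \cite{HS} derive span colourings over $\zZ/p$ from actions of the mod-$p$ Steenrod algebra on other algebras attached to graphs. Our use of Lemma \ref{lem:diagonal} is special to the prime $2$.

\begin{question}
Do the lower bounds of \cite{HS} remain true when the graph is replaced by an arbitrary simplicial complex?
\end{question}

\end{document}
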